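\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Vanishing viscosity without decay]
{An elementary proof of the vanishing viscosity limit in the plane for bounded velocity and vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Cozzi's theorem that planar Navier-Stokes flows with bounded initial velocity and vorticity converge uniformly, with a rate, to the Euler flow as the viscosity tends to zero. The proof uses only the heat kernel and a linear ordinary differential equation along particle paths, and it applies on every finite time interval.
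\end{abstract}

\maketitle

\section{Introduction}

\noindent An incompressible fluid of viscosity $\nu>0$ that fills the plane is governed by the Navier-Stokes equations
\[
(NS)\qquad
\left\{
\begin{array}{l}
\partial_t v_\nu+v_\nu\cdot\nabla v_\nu-\nu\Delta v_\nu=-\nabla p_\nu,\\
\dv v_\nu=0,\qquad v_\nu|_{t=0}=v^0,
\end{array}
\right.
\]
and an ideal fluid by the Euler equations
\[
(E)\qquad
\left\{
\begin{array}{l}
\partial_t v+v\cdot\nabla v=-\nabla p,\\
\dv v=0,\qquad v|_{t=0}=v^0.
\end{array}
\right.
\]
We ask how fast $v_\nu$ approaches $v$ as $\nu\to0$ when $v^0$ and its vorticity $\omega^0$ are bounded but need not decay at infinity.

For bounded vorticity that does decay, Yudovich \cite{Yudovich} proved uniqueness for $(E)$ by an energy estimate. Chemin \cite{Chemin} used a similar estimate to obtain convergence in $L^2$ at the rate $\nu^{\frac12e^{-Ct}}$. Without decay the energy may be infinite, but both systems still have unique global solutions once the pressure is suitably restricted. This is due to Giga, Inui, and Matsui \cite{GIM} and Giga, Matsui, and Sawada \cite{GMS} for $(NS)$, and to Serfati \cite{Serfati} for $(E)$.

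Cozzi \cite{C1} proved that these solutions converge in $L^\infty$ for short time, at a rate whose exponent is close to $\frac12$ when the time is small. Her argument propagates the $\dot B^{-1}_{\infty,\infty}$-norm of the difference of the vorticities. Its main step is a commutator estimate proved with Bony's paraproduct. She later removed the restriction on the time, first for finite energy, by adding Osgood's lemma to this argument \cite{C2}, and then in general \cite{C3}. Recently Tai and Zheng \cite{TZ} and Radke \cite{Radke} have studied the limit through uniformly local energy estimates, allowing respectively a force and some unbounded vorticities. That method requires local estimates of the pressure, and the interpolation from $L^2_{ul}$ to $L^\infty$ halves the exponent in a rate.

We give an elementary proof of the estimate of \cite{C1}, which also yields the convergence on every finite time interval established in \cite{C3} (see Theorem \ref{main}). After mollification, the difference $\theta$ of the vorticities solves a transport equation whose source is a divergence. We write $\theta=\dv z$, where $z$ solves a linear ordinary differential equation along particle paths, and we estimate $z$ in the supremum norm. No nonlocal operator acts on $z$ in its equation, so neither frequency localization nor paraproducts are needed. The stretching of $z$ costs one logarithm of the mollification scale, and recovering the velocity from $z$ costs another. The argument closes because the two logarithms occur in different terms and are never multiplied in the estimate for $z$.

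Several ingredients are borrowed. From \cite{C1} we keep the division into small, intermediate, and large scales, and the idea of measuring the vorticity in a norm of order $-1$. Large scales are treated as in \cite{Serfati, Taniuchi, ST}. Mollified equations of the kind we use appear in \cite{CET, CW}. The equation for $z$ is the classical one for a vector field carried by a flow, familiar from the theory of vortex patches \cite{Chemin1}; rotated by a right angle, it has the form of the equation for the impulse variable \cite{Oseledets}. Letting the mollification scale grow with time is in the spirit of the estimates with loss of Bahouri and Chemin \cite{BC}.

\section{Notation and Two Elementary Lemmas}

We write $\|\cdot\|$ for the norm of $L^\infty(\R^2)$, and $C$ always denotes an absolute constant. We set $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl f=\nabla^\perp\cdot f$. Let $H_s=e^{s\Delta}$ be convolution with the Gauss kernel $G_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s}$. Then $\|H_sf\|\le\|f\|$, and by scaling
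\begin{equation}\label{heat}
\|\nabla^kH_sf\|\le Cs^{-k/2}\|f\|,\qquad k=1,2,3.
\end{equation}

The first lemma is a standard substitute for the Biot-Savart law.

\begin{lemma}\label{BS}
Let $f$ be a bounded divergence-free vector field with bounded curl, and let $0<a<b$. Then
\begin{align}
\|H_af-H_bf\|&\le C(\sqrt b-\sqrt a)\,\|\curl f\|,\label{BS1}\\
\|\nabla(H_af-H_bf)\|&\le C\log(b/a)\,\|\curl f\|,\label{BS2}
\end{align}
and \eqref{BS1} also holds for $a=0$. If $\curl f=\dv z$ for a bounded vector field $z$, then
\begin{equation}\label{BS3}
\|H_af-H_bf\|\le C\log(b/a)\,\|z\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $\dv f=0$, we have $\Delta f=\nabla^\perp\curl f$, and so
\[
H_bf-H_af=\int_a^b\nabla^\perp H_s\curl f\,ds.
\]
Apply \eqref{heat} under the integral, with $k=1$ for \eqref{BS1} and with $k=2$ for \eqref{BS2} and \eqref{BS3}. The case $a=0$ follows by letting $a\to0$.
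\end{proof}

The second lemma says that transport preserves the property of being the divergence of a bounded field.

\begin{lemma}\label{transport}
Let $u$ and $F$ be vector fields on $[0,T]\times\R^2$ that are continuous and bounded together with all their spatial derivatives, with $\dv u=0$. Let $\theta$ be a $C^1$ solution of
\begin{equation}\label{theta}
\partial_t\theta+u\cdot\nabla\theta=\dv F,\qquad\theta|_{t=0}=0.
\end{equation}
Then $\theta=\dv z$ for a bounded continuous vector field $z$ such that
\begin{equation}\label{zbound}
\|z(t)\|\le\int_0^t\big(\|\nabla u\|\,\|z\|+\|F\|\big)\,ds,\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Define $z$ by
\begin{equation}\label{z}
\partial_tz+u\cdot\nabla z=z\cdot\nabla u+F,\qquad z|_{t=0}=0.
\end{equation}
Along each trajectory of $u$ this is a linear ordinary differential equation with bounded coefficients. Hence $z$ exists, is bounded, is smooth in $x$, and satisfies \eqref{zbound}. Now take the divergence of \eqref{z}. The term $\sum_{i,j}\partial_iu^j\,\partial_jz^i$ appears on both sides and cancels, and $z\cdot\nabla\dv u=0$. Thus $\dv z$ also solves \eqref{theta}. The difference $\theta-\dv z$ is then constant along trajectories and vanishes at $t=0$.
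\end{proof}

\section{Properties of Bounded Solutions to the Fluid Equations}

From now on $v^0$ is bounded and divergence-free, $\omega^0=\curl v^0$ is bounded, and
\[
M=\|\omega^0\|.
\]
By \eqref{BS1}, $v^0$ is a uniform limit of the Lipschitz fields $H_bv^0$, so it lies in the space $BUC$ of bounded uniformly continuous fields. Let $R_i$ be the Riesz transforms and $\bP=(\delta_{ij}+R_iR_j)$ the Helmholtz projection. The solutions we compare are those given by the next two theorems.

\begin{theorem}[\cite{GIM, GMS}]\label{NSexist}
For each $\nu>0$ there is a unique $v_\nu\in C([0,\infty);BUC)$ such that
\begin{equation}\label{mild}
v_\nu(t)=H_{\nu t}v^0-\int_0^tH_{\nu(t-s)}\bP\dv(v_\nu\otimes v_\nu)(s)\,ds.
\end{equation}
It is smooth for $t>0$ and solves $(NS)$ with $p_\nu=\sum_{i,j}R_iR_j(v_\nu^iv_\nu^j)$.
\end{theorem}

\begin{theorem}[\cite{Serfati}; see also \cite{AKLN}]\label{Eexist}
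For each $T>0$ there is a unique weak solution $v$ of $(E)$ such that $v$ and $\curl v$ are bounded on $[0,T]\times\R^2$ and the pressure is continuous in $x$, with $p(t,x)=o(|x|)$ as $|x|\to\infty$.
\end{theorem}

The Euler solution satisfies \eqref{mild} with $\nu=0$; we recall why in the appendix. We therefore regard $v$ as the case $\nu=0$ of $v_\nu$. For every $\nu\ge0$, the vorticity $\omega_\nu=\curl v_\nu$, written $\omega$ when $\nu=0$, satisfies the vorticity equation in the sense of distributions and the maximum principle:
\begin{equation}\label{vort}
\partial_t\omega_\nu+\dv(v_\nu\omega_\nu)=\nu\Delta\omega_\nu,\qquad\|\omega_\nu(t)\|\le M.
\end{equation}
See \cite[Lemma 3.1]{ST} for $\nu>0$ and \cite{Serfati, AKLN} for $\nu=0$. These are the only facts about the solutions that we take from the literature.

Comparing Fourier symbols gives $H_b\partial_kR_iR_j=\int_b^\infty\partial_i\partial_j\partial_kH_s\,ds$. Thus \eqref{heat} implies, for any bounded matrix field $B$,
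\begin{equation}\label{oseen}
\|H_b\bP\dv B\|\le Cb^{-1/2}\|B\|.
\end{equation}
By \eqref{mild} and \eqref{oseen}, $H_bv_\nu$ is continuous in time with values in $L^\infty$. So is $v_\nu$, which by \eqref{BS1} is the uniform limit of $H_bv_\nu$ as $b\to0$.

The next lemma disposes of the large scales. Its proof includes the velocity bound of \cite{Serfati, ST}.

\begin{lemma}\label{low}
There is a constant $K$, depending only on $T$, $\|v^0\|$, and $M$, such that for $0<\nu\le1$, $0\le t\le T$, and $b>0$,
\[
\|\nabla H_bv(t)\|+\|H_b(v_\nu-v)(t)\|\le Kb^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\nu\ge0$ and $I(t)=\int_0^t\|v_\nu\|^2\,ds$. By \eqref{mild} and \eqref{oseen},
\begin{equation}\label{low1}
\|H_bv_\nu(t)-H_{b+\nu t}v^0\|\le Cb^{-1/2}I(t).
\end{equation}
Together with \eqref{BS1}, this gives $\|v_\nu(t)\|\le\|v^0\|+CMb^{1/2}+Cb^{-1/2}I(t)$. Minimizing over $b$ and squaring, we find $\|v_\nu(t)\|^2\le2\|v^0\|^2+CMI(t)$. By Gronwall's lemma, $\|v_\nu(t)\|\le U:=2\|v^0\|e^{CMT}$ for all $\nu\ge0$.

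Now \eqref{heat} gives $\|\nabla H_bv\|\le CUb^{-1/2}$. Using \eqref{low1} for both $v_\nu$ and $v$, and then \eqref{BS1}, we get
\begin{align*}
\|H_b(v_\nu-v)(t)\|&\le CTU^2b^{-1/2}+\|H_{b+\nu t}v^0-H_bv^0\|\\
&\le CT(U^2+\nu M)b^{-1/2}.\qedhere
\end{align*}
\end{proof}

\section{Statement and Proof of the Main Theorem}

\begin{theorem}\label{main}
There are absolute constants $A$ and $C$ with the following property. Let $v^0$ and $\omega^0$ belong to $L^\infty(\R^2)$, let $M=\|\omega^0\|$, and let $v_\nu$ and $v$ be the solutions of Theorems \ref{NSexist} and \ref{Eexist}. For every $T>0$ and all $\nu$ sufficiently small, depending only on $T$, $\|v^0\|$, and $M$,
\begin{equation}\label{rate}
\|v_\nu(t)-v(t)\|\le CM\,\nu^{\frac12e^{-AMt}}\log\frac1\nu,\qquad0\le t\le T.
\end{equation}
In particular, with $C_1=AM$, for each $\alpha\in(0,1)$ and all sufficiently small $\nu$,
\begin{equation}\label{cozzi}
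\|v_\nu-v\|_{L^\infty([0,T];L^\infty(\R^2))}\le\nu^{\frac\alpha2}\big\{e^{(e^{C_1T}-1)}\big\}^{-\frac12\log_2\nu}.
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{C1} bounds the left side of \eqref{cozzi}, for small $\nu$, by
\[
C(T+1)e^{C_1T}\nu^{\frac\alpha2}\big\{e^{C(e^{C_1T}-1)}\big\}^{-\frac12\log_2\nu},
\]
with $C$ and $C_1$ depending on $\|v^0\|$ and $M$. Estimate \eqref{cozzi} gives this with $C=1$.
\end{remark}

\begin{proof}
Put $w=v_\nu-v$, so that $\|\curl w\|\le2M$. If $M=0$, then $w=H_bw$ for all $b$ by \eqref{BS1}, and Lemma \ref{low} gives $w=0$. So let $M>0$ and $0<\nu<1$. We work at the length scale $\eps$, where
\[
\eps(t)=\nu^{\frac12e^{-AMt}},\qquad\ell(t)=\log\frac1{\eps(t)},\qquad\text{so that}\qquad\eps'=AM\ell\eps.
\]
The number $A\ge0$ will be fixed at the end, and none of the constants $C$ leading up to that choice depends on it. On $[0,T]$ we have $\sqrt\nu\le\eps\le\eps(T)$, and $\eps(T)\to0$ as $\nu\to0$. We take $\nu$ so small that
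\begin{equation}\label{small}
\ell\ge1,\qquad M\ell\ge1,\qquad K\eps\le M\qquad\text{on }[0,T].
\end{equation}
Set $a=\eps^2$ and $b=\eps^{-4}$. Then $\log(b/a)=6\ell$, and Lemma \ref{low} gives
\begin{equation}\label{large}
\|\nabla H_bv\|+\|H_bw\|\le K\eps^2\le M\eps.
\end{equation}
Define
\[
u=H_av,\qquad\theta=\curl H_aw.
\]
By \eqref{BS1}, \eqref{BS2}, and \eqref{large},
\begin{equation}\label{u}
\|u-v\|\le CM\eps,\qquad\|\nabla u\|\le CM\ell.
\end{equation}
Subtracting the two mollified vorticity equations yields the following lemma. The computation is given in Section \ref{keysection}.

\begin{lemma}\label{key}
There is a vector field $F$ such that $u$, $\theta$, and $F$ satisfy the hypotheses of Lemma \ref{transport}, and
\[
\|F\|\le M\|w\|+CM^2\ell\eps+CM\eps'.
\]
\end{lemma}

Let $z$ be the field given by Lemma \ref{transport}, so that $\curl H_aw=\dv z$. We split
\[
w=(w-H_{2a}w)+(H_a-H_b)H_aw+H_aH_bw
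\]
and bound the three terms by \eqref{BS1}, \eqref{BS3}, and \eqref{large}, respectively. This gives
\begin{equation}\label{w}
\|w\|\le CM\eps+C\ell\|z\|.
\end{equation}
Inserting \eqref{u}, Lemma \ref{key}, and \eqref{w} into \eqref{zbound}, we obtain
\begin{equation}\label{closed}
\|z(t)\|\le C_0\int_0^t\Big(M\ell\,\big(\|z\|+M\eps\big)+M\eps'\Big)\,ds
\end{equation}
with an absolute constant $C_0>0$. Now choose $A=2C_0$, and let $m=\sup_{[0,T]}\|z\|/\eps$, which is finite. Since $M\ell\eps=\eps'/A$, inequality \eqref{closed} gives
\[
\|z(t)\|\le\Big(\frac{m+M}2+C_0M\Big)\int_0^t\eps'\,ds\le\Big(\frac{m+M}2+C_0M\Big)\eps(t).
\]
Hence $m\le(1+2C_0)M$. By \eqref{w}, $\|w\|\le CM\ell\eps$, and this proves \eqref{rate}.

Finally, $e^{-AMt}\ge1-C_1T\ge1-(e^{C_1T}-1)$ for $t\le T$, and $\log\frac1\nu\le-\log_2\nu$. Therefore
\[
\nu^{\frac12e^{-AMt}}\le\nu^{\frac12}\big\{e^{(e^{C_1T}-1)}\big\}^{-\frac12\log_2\nu}.
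\]
Since $CM\nu^{1/2}\log\frac1\nu\le\nu^{\alpha/2}$ for small $\nu$, \eqref{cozzi} follows from \eqref{rate}.
\end{proof}

\begin{remark}
The scale needs to move only in order to reach long times. With the fixed scale $\eps=\sqrt\nu$, Gronwall's lemma applied to \eqref{closed} gives $\|z(t)\|\le M\eps^{1-C_0Mt}$. By \eqref{w}, this already implies \eqref{cozzi} with $C_1=C_0M$.
\end{remark}

\section{Proof of Lemma \ref{key}}\label{keysection}

Write $\bar\omega=\omega_\nu-\omega$. Then $\theta=H_a\bar\omega$ vanishes at $t=0$, and $v_\nu\omega_\nu-v\omega=v\bar\omega+w\omega_\nu$. By \eqref{vort}, and since $a$ depends on $t$,
\[
\partial_t\theta=-\dv H_a(v\bar\omega+w\omega_\nu)+\nu\Delta H_a\omega_\nu+a'\Delta H_a\bar\omega.
\]
Adding $u\cdot\nabla\theta=\dv(uH_a\bar\omega)$, we obtain \eqref{theta} with
\[
F=\big[uH_a\bar\omega-H_a(v\bar\omega)\big]-H_a(w\omega_\nu)+\nu\nabla H_a\omega_\nu+a'\nabla H_a\bar\omega.
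\]
The velocities are continuous in time with values in $L^\infty$. Hence every function to which $H_a$ is applied here is bounded and weak-$*$ continuous in time. As $a\ge\nu>0$, it follows that $u$, $F$, and $\theta$ have the regularity required in Lemma \ref{transport}.

At the point $x$, the bracket equals
\[
\int_{\R^2}G_a(y)\,\big(u(x)-v(x-y)\big)\,\bar\omega(x-y)\,dy.
\]
We have $|u(x)-v(x-y)|\le|y|\,\|\nabla u\|+\|u-v\|$ and $\int|y|G_a(y)\,dy=C\eps$. So by \eqref{u} the bracket is bounded by $CM^2\ell\eps$. The second term of $F$ is bounded by $M\|w\|$. For the last two terms we use \eqref{heat}, with $\nu\le\eps^2$ and $a'=2\eps\eps'$, to get the bound
\[
CM\,\frac{\nu+a'}{\eps}\le CM\eps+CM\eps'.
\]
Since $M\eps\le M^2\ell\eps$ by \eqref{small}, the lemma is proved.\qed

\section{Appendix}

We recall the standard reason why the solution of Theorem \ref{Eexist} satisfies \eqref{mild} with $\nu=0$. Let $q=\sum_{i,j}R_iR_j(v^iv^j)$, so that $\bP\dv(v\otimes v)=\dv(v\otimes v)+\nabla q$. The divergence of $(E)$ shows that, for almost every $t$, the tempered distribution $p-q$ is harmonic. Hence $\nabla(p-q)=H_s\nabla(p-q)$ for all $s>0$. As $s\to\infty$, we have $H_s\nabla q\to0$ by \eqref{heat} and \eqref{oseen}. Also
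\[
H_s\nabla p(x)=s^{-1/2}\int_{\R^2}\nabla G_1(y)\,p(x-\sqrt s\,y)\,dy\to0
\]
by dominated convergence, because $p$ is continuous and $o(|x|)$. Thus $\nabla p=\nabla q$, and $(E)$ becomes $\partial_tv=-\bP\dv(v\otimes v)$. Integration in time gives \eqref{mild}.

\end{document}
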